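# Strong gradient estimates for the dynamic $\varphi^4_2$-model up to the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the strong ($L^1$) gradient estimate for the Markov semigroup of the dynamic $\varphi^4_2$-model on a torus, for every mass. The estimate holds pointwise in space, its decay rate is exactly the spectral gap, and its constant depends on the volume only through the susceptibility. It is therefore uniform in the volume in the whole high temperature phase, outside of which no uniform decay is possible. For exponents $q>1$ the gradient on the right-hand side can be measured in $H^{-\kappa}$ if and only if $\kappa<2$. The proof estimates the linearized flow conditioned on the end point of the trajectory.

**MSC 2020:** 60H17, 47D07

## 1 Introduction

Let $\mathbb T^2=\mathbb R^2/L\mathbb Z^2$ with $L\ge1$, and let $m\in\mathbb R$. This paper concerns the Markov semigroup $\{P_t\}_{t\ge0}$ of
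$$(\partial_t-\Delta+m)u=-u^3+3\infty u+\sqrt2\,\xi,\qquad u|_{t=0}=f, \tag{1.1}$$
where $\xi$ is space-time white noise and the counterterm is independent of $m$ and $L$ (see Section 2). The dynamics is reversible with respect to the $\varphi^4_2$-measure $\nu$. We write $\lambda$ for its spectral gap in $L^2(\nu)$ and
$$\chi:=L^{-2}\nu(M^2),\qquad M(u):=\int_{\mathbb T^2}u,$$
for the susceptibility. The *high temperature phase* is the half-line of masses for which $\sup_L\chi<\infty$.

Kunick and Tsatsoulis [KT22, Theorem 1.1] proved that for positive mass, $q>1$, $\kappa<1$ and small $\varepsilon>0$,
$$\|DP_tF(f)\|_{L^2}\le C(t\wedge1)^{-\frac{\kappa+\varepsilon}2}e^{-(m-m_*)t}\big(P_t\|DF\|^q_{H^{-\kappa}}(f)\big)^{1/q}, \tag{1.2}$$
where $m_*$ depends on $L$ and $q$. They point out three limitations: the case $q=1$, known as the strong gradient estimate [BGL14], is missing; decay needs a large mass; and the estimate is not uniform in $L$. Our main result removes all three. Throughout, constants depend only on upper bounds for $|m|$ and $\chi$ and on the exponents involved. We denote the heat kernel by $G_t$.

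**Theorem 1.1.** *For every $m\in\mathbb R$ and $L\ge1$ there are functions $K_t$ on $\mathbb T^2$ with*
$$0\le K_t\le Ce^{Ct}G_t,\qquad \|K_t\|_{L^1}\le Ce^{-\lambda t},$$
*such that for every cylindrical $F$, every $t>0$ and every initial condition $f$,*
$$|DP_tF(f)|\le K_t*P_t|DF|(f)\quad\text{a.e. on }\mathbb T^2. \tag{1.3}$$
*In particular, for $1\le p\le\infty$,*
$$\|DP_tF(f)\|_{L^p}\le Ce^{-\lambda t}\,P_t\|DF\|_{L^p}(f). \tag{1.4}$$
*Moreover, for $q\in(1,\infty)$ and $\kappa\in[0,2)$,*
$$\|DP_tF(f)\|_{L^2}\le C(t\wedge1)^{-\frac\kappa2}e^{-\lambda t}\big(P_t\|DF\|^q_{H^{-\kappa}}(f)\big)^{1/q}. \tag{1.5}$$

By the log-Sobolev inequality of Bauerschmidt and Dagallier [BD24], $\lambda\ge1/C$. Hence the theorem gives exponential decay for every mass on a fixed torus, and uniformly in $L$ in the whole high temperature phase. Estimate (1.5) has the short-time exponent of the heat equation, and it includes the Cameron–Martin value $\kappa=1$. The rate, the range of masses with uniform decay, and the range of $\kappa$ are all optimal.

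**Proposition 1.2.** *Fix $m$ and $L$.*

*(i) If $\sup_{f,\,t\ge1}e^{\sigma t}\|DP_tF(f)\|_{L^2}<\infty$ for every cylindrical $F$, then $\sigma\le\lambda\le1/\chi$.*

*(ii) If $\kappa\ge2$, $q<\infty$ and $t>0$, then (1.5) fails for every finite constant.*

The stopping time argument behind (1.2) has been developed in several works. Duch, Hairer, Yi and Zhao [DHYZ25] proved volume-uniform decay of the linearized $\Phi^4_3$-flow at weak coupling. Nagoji [Na26] proved weighted moment bounds for the linearized $\varphi^4_2$-flow on the plane, which again decay only at weak coupling. See also [DG26], where a fractional model is treated with random walk estimates. In the whole high temperature phase, Bauerschmidt, Dagallier and Weber [BDW25] and, in three dimensions, Peroni and Weber [PW26] proved convergence of the law at essentially the log-Sobolev rate. For gradient estimates and Wasserstein contraction of non-convex diffusions in finite dimensions, see [Mo26, U26].

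Moment bounds on the linearized flow $J_t$ give gradient estimates through Hölder's inequality, which forces $q>1$. We bound $\mathbb E[J_t\mid u_t]$ instead. Conditioning adds a Doob drift to (1.1). We show that this drift is bounded at any positive distance from the final time, and that it decays integrably in that distance. To reach the rate $\lambda$, we use that two distant perturbations of the initial condition decay almost independently.

The method of Bakry and Émery [BE85] turns Theorem 1.1 into functional inequalities for all transition probabilities.

**Corollary 1.3.** *For every cylindrical $F$, $t>0$, $\kappa\in[0,1)$ and every $f$,*
$$P_t(F^2\log F^2)-P_tF^2\log P_tF^2\le C(t\wedge1)\,P_t\|DF\|_{L^2}^2,$$
$$P_tF^2-(P_tF)^2\le C(t\wedge1)^{1-\kappa}P_t\|DF\|^2_{H^{-\kappa}}.$$

**Remark 1.4.** We do not settle the combination $q=1$, $\kappa\in(0,2)$. Our constants, unlike the one in (1.2), are only locally uniform in $m$. The condition $L\ge1$ is a normalization: a smaller torus can be rescaled, which changes the coefficient of $u^3$, and the proofs work for any positive coefficient.

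### 1.1 Notation

We write $(\cdot,\cdot)$ for the $L^2$-pairing, $|x|$ for the distance to $0$ on $\mathbb T^2$, and $G_th=G_t*h$. The state space $\mathcal X\supset L^\infty$ is the closure of the smooth functions in $C^{-\alpha_0}$, with $\alpha_0>0$ small. On space-time domains, $C^\beta$ is the parabolic Hölder space. The $L^p(\Omega)$-norm is $\|\cdot\|_p$, and $\|\cdot\|_{p|r}$ is its version conditional on $\mathcal F_r$.

A functional $F(u)=\bar F((u,h_1),\dots,(u,h_n))$ with smooth $h_i$ is *cylindrical* if $\bar F\in C_b^\infty$, and *polynomial* if $\bar F$ is a polynomial. Its $L^2$-gradient is $DF$, and $P_t|DF|(f)$ is the function $y\mapsto\mathbb E|DF(u_t)(y)|$. The class $\mathcal C_+$ consists of the cylindrical $F$ with $\inf F>0$. An inequality between finite measures that holds on $\mathcal C_+$ holds for all nonnegative Borel functions.

### 1.2 Outline

Section 2 introduces the equation with a drift. Section 3 reduces Theorem 1.1 to intermediate statements and proves the decay of the Doob drift. Section 4 proves Corollary 1.3 and Proposition 1.2(i), and Section 5 proves the intermediate statements. The appendices contain the a priori bounds and the proof of Proposition 1.2(ii).

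## 2 General framework

Let $W$ be a cylindrical Wiener process for a filtration $(\mathcal F_t)$, with $\xi=\partial_tW$. A *drift* is a progressively measurable field $b$, bounded by a deterministic constant, which is added to the right-hand side of (1.1). Unless a drift is mentioned, $b=0$ and the filtration is generated by $W$.

Put $Z_{r,t}=\sqrt2\int_r^tG_{t-s}\,dW_s$, and let $Z^{:k:}_{r,t}$ be its Wick powers with respect to its own variance. Our counterterm for $G_\varepsilon u$ is $c_\varepsilon=\frac1{4\pi}\log\frac1\varepsilon$, for $\varepsilon\in(0,1]$. Since $G_s(0)=(4\pi s)^{-1}+O(1)$ uniformly in $L\geq1$,
$$c_\varepsilon-\mathbb E(G_\varepsilon Z_{r,t})^2=-\tfrac1{4\pi}\log(t-r+\varepsilon)+O(t-r). \tag{2.1}$$
Let $c(t-r)$ be the limit of (2.1) as $\varepsilon\to0$, and put $m_s=m-3c(s)$. Following [DPD03], for every restart time $r$ the solution is $u_t=Z_{r,t}+v_{r,t}$, where
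$$(\partial_t-\Delta)v=-v^3-3v^2Z-3vZ^{:2:}-Z^{:3:}-m_{t-r}(v+Z)+b,\qquad v|_{t=r}=u_r. \tag{2.2}$$
The conventions of [KT22] and [BD24] differ from ours by shifts of the mass that are bounded uniformly in $L$. We use the following known results.

**(A) Solution theory** [DPD03, MW17, TW18], [KT22, Appendix F]. Equation (2.2) is globally well posed, pathwise, for data in $\mathcal X$; the drift can be absorbed into $Z^{:3:}$. By the implicit function theorem the solution is smooth in $(u_r,b)\in\mathcal X\times L^\infty$. Its derivative in the direction $(h,b')$ is $J_{r,t}h+\int_r^tJ_{s,t}b'_s\,ds$, where $J$ is the propagator of $\partial_t-\Delta+V$ and
$$V=\lim_{\varepsilon\to0}V^\varepsilon,\qquad V^\varepsilon=m+3\big((G_\varepsilon u)^2-c_\varepsilon\big).$$
Let $J^\varepsilon$ be the propagator with potential $V^\varepsilon$. By continuity of linear equations in their coefficients, $J^\varepsilon_{r,t}h\to J_{r,t}h$ in probability in $C(\mathbb T^2)$ for $t>r$, and the same holds for their derivatives in the initial condition. In particular $J\ge0$, so the dynamics preserves order. We write $J_t=J_{0,t}$.

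**(B) Reversibility** [RZZ17]. On $L^2(\nu)$, $P_t$ is the symmetric semigroup associated with the closure of the form $\nu\|DF\|_{L^2}^2$.

**(C) Log-Sobolev inequality** [BD24, Theorem 1.1(i)]. There is $\sigma_0>0$, depending only on our bounds for $|m|$ and $\chi$, such that
$$\operatorname{Ent}_\nu F^2\le\frac2{\sigma_0}\,\nu\|DF\|^2_{L^2}.$$
This is proved there for the lattice measures, uniformly in the mesh, and these converge to $\nu$ together with their moments [Si74]. Local uniformity in the mass follows from [BD24, Theorem 2.6], because the susceptibility decreases with the mass. Inequality (C) implies $\lambda\ge\sigma_0$.

We need "coming down from infinity" in a local, scale-invariant form. For $\tau\le1$ and $x_0\in\mathbb T^2$, write $\hat g(s,x)=g(r+\tau s,x_0+\sqrt\tau x)$ and $w=\sqrt\tau\,\hat v_{r,\cdot}$. Then
$$(\partial_s-\Delta)w=-w^3+\tau^{3/2}\hat b+\sqrt\tau\,(Y_2w^2+Y_1w+Y_0), \tag{2.3}$$
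where
$$Y_2=-3\hat Z,\qquad Y_1=-\sqrt\tau\,(3\hat Z^{:2:}+m_{\tau s}),\qquad Y_0=-\tau(\hat Z^{:3:}+m_{\tau s}\hat Z).$$
The field $\hat Z$ has the law of $Z$ on the torus of size $L/\sqrt\tau$. By the standard Wick power estimates [MW17], for $\alpha>0$ the $L^\infty([\frac1{16},1];C^{-\alpha})$-norms of the $Y_k$ on unit balls have moments of all orders, uniformly in $L$, $\tau$ and the ball.

Set $U_0=[\frac18,1]\times B(0,5)$ and $U_1=[\frac14,1]\times B(0,4)$.

**Lemma 2.1.** *Let $\beta\in(1,2)$ and $|b|\le B\tau^{-3/2}$ on $[r,r+\tau]$. There is a random variable $\mathcal R$, independent of $\mathcal F_r$ and with $\|\mathcal R\|_p\le C_{p,\beta,B}$ for all $p<\infty$, such that*
$$\|w\|_{C^\beta(U_0)}\le\mathcal R,\qquad\|\hat\eta\|_{C^\beta(U_1)}\le\mathcal R\|\hat\eta\|_{L^{40}(U_0)}\quad\text{for all }\eta=J_{r,\cdot}h .$$

This is a variant of the bounds in [MW17, TW18, MoW20]. It is proved in Appendix A.

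## 3 Strategy of the proof

Proposition 3.1 below allows us to differentiate under the expectation. For cylindrical or polynomial $\Psi$ and $s\le t$ this gives
$$(DP_t\Psi(f),h)=\mathbb E\big(DP_{t-s}\Psi(u_s),J_sh\big), \tag{3.1}$$
$$P_{t-s}\Psi(u_s)=P_t\Psi(f)+\sqrt2\int_0^s\big(DP_{t-r}\Psi(u_r),dW_r\big). \tag{3.2}$$
The second identity is the Clark–Ocone formula. Its integrand is identified by differentiating Girsanov's formula for a drift $\theta b$ at $\theta=0$. In stationarity, (3.2) yields
$$\operatorname{Var}_\nu(P_t\Psi)=2\int_t^\infty\nu\|DP_s\Psi\|^2_{L^2}\,ds. \tag{3.3}$$
Our aim is to show that, for bounded $h\ge0$ and all $y$,
$$\mathbb E[J_th(y)\mid u_t]\le\int K_t(x-y)h(x)\,dx . \tag{3.4}$$

*Proof of Theorem 1.1.* By (3.9) below, (3.4) holds with the kernel $Ce^{Ct}G_t$, which suffices for $t\le1$ because $\lambda\le C$ (Lemma 3.5). For $t\ge1$, Propositions 3.7 and 3.8 give (3.4) with the kernel
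$$x'\mapsto\max\{\bar k_t(x):|x-x'|\le2\},$$
whose integral is at most $Ce^{-\lambda t}$. By linearity in $h$, the minimum of the two kernels is admissible too.

Take $s=t$ in (3.1) and condition on $u_t$. This gives (1.3), and (1.4) follows from the inequalities of Young and Minkowski. The same argument applies with $P_r\Psi$ in place of $F$.

For $t\le1$, (1.5) follows from (3.1), Hölder's inequality and Proposition 3.9. For $t>1$, apply (1.4) at time $t-1$ to $P_1F$, then the case $t=1$, then Jensen's inequality. ∎

### 3.1 Feynman–Kac estimate

**Proposition 3.1.** *Suppose that $|b_s|\le B((t-s)\wedge1)^{-3/2}$ for $s<t$. For $p<\infty$ there is $C=C_{p,B}$ such that, for $r<s\le t$, all $y$ and all $\mathcal F_r$-measurable $h$ with values in $L^\infty$,*
$$\|J_{r,s}h(y)\|_{p|r}\le Ce^{C(s-r)}G_{s-r}|h|(y).$$

We record two consequences. First, let $b=0$, $\tau=t\wedge1$ and $r=t-\tau$. On the cylinder corresponding to $U_0$ we have $G_s(y-\cdot)\le CG_{2t}(x_0-\cdot)$. Hence Lemma 2.1 gives
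$$\big\|\,\|\widehat{Jh}\|_{C^\beta(U_1)}\big\|_p\le Ce^{Ct}G_{2t}|h|(x_0). \tag{3.5}$$

Second, let $u,u'$ agree at time $r$, and let their drifts be bounded by $B$ and agree outside a deterministic set $O\subset[r,s]\times\mathbb T^2$. Interpolating linearly between the drifts gives
$$\mathbb E|u_s-u'_s|(y)\le Ce^{C(s-r)}\int_OG_{s-s'}(y-x)\,ds'\,dx. \tag{3.6}$$
We combine this with the bound $\int_{|x|\ge R}G_s\le Ce^{Cs-R}$.

### 3.2 Conditioning on the end point

Fix $f$, $t$ and $F\in\mathcal C_+$, and define
$$d\mathbb Q=\frac{F(u_t)}{P_tF(f)}\,d\mathbb P,\qquad\psi_s=D\log P_{t-s}F(u_s).$$
By Proposition 3.1, $\psi$ is bounded, with a bound that may depend on $F$ and $t$. By (3.2) and Girsanov's theorem, $W^{\mathbb Q}=W-\sqrt2\int\psi$ is a Wiener process under $\mathbb Q$. Thus under $\mathbb Q$ every solution driven by $W$ has the drift $2\psi$. Identity (3.1) becomes
$$(\psi_0,h)=\mathbb E_{\mathbb Q}(\psi_s,J_sh). \tag{3.7}$$
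Put
$$a(t)=\sup\{\|D\log P_sF(f)\|_{L^\infty}:\ s\ge t,\ f\in\mathcal X,\ F\in\mathcal C_+\}.$$

**Proposition 3.2.** *We have $a(t)\le C(t\wedge1)^{-3/2}$.*

It follows that $P_1(f+h,\cdot)\le e^{a(1)\|h\|_{L^1}}P_1(f,\cdot)$, and therefore
$$\|DP_{s+1}\Psi(f)\|_{L^\infty}\le a(1)\sup|P_s\Psi| . \tag{3.8}$$
It also follows that Proposition 3.1 holds under every $\mathbb Q$ with the same constant. Since $F$ is arbitrary,
$$\mathbb E[J_th(y)\mid u_t]\le Ce^{Ct}G_th(y)\qquad(h\ge0). \tag{3.9}$$

### 3.3 Decay of the Doob drift

Partition $\mathbb T^2$ into squares $\square_x$ of side $L/\lceil L\rceil$, centred at the points $x$ of a grid $\Lambda\ni0$. For $t\ge1$, and solutions driven by the same noise, put
$$\omega(t)=\sup_{f,g}\mathbb E\|u^f_t-u^g_t\|_{L^\infty(\square_0)}.$$

**Lemma 3.3.** *We have $\omega(t)\le Ce^{-\sigma_0t}$.*

The lemma concerns $\mathbb P$. We cannot transfer it to $\mathbb Q$ by bounding the density, which may be exponentially large in the volume. We use instead that $\psi$ is an optimal control, as in [BoD98].

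**Proposition 3.4.** *We have $a(t)\le Ct^{-2}$ for $t\ge1$.*

*Proof.* Let $\ell\ge2$, $n=\ell^5$ and $t\ge37n$, so that $|\psi|\le a(1)$ on $[0,36n]$. Fix $x_0$ and a large constant $A$. For $1\le j\le36$ put
$$O_j=[0,jn]\times B(x_0,jAn),\qquad\mathcal E_j=\mathbb E_{\mathbb Q}\int_{O_j}\psi^2 .$$

*Step 1: optimality.* Let $j\le35$ and $s\in[jn+\ell,(j+1)n]$. Put $\tilde\psi=\psi\mathbf 1_{O_j^c}$. Let $\tilde u$ start from $f$ and be driven by $W^{\mathbb Q}$ with drift $2\tilde\psi$. Let $\tilde{\mathbb Q}$ be the Girsanov transform that removes this drift on $[0,s]$. Then $H(\mathbb Q|\tilde{\mathbb Q})=\mathbb E_{\mathbb Q}\int_0^s\|\tilde\psi\|_{L^2}^2$, and the entropy inequality gives
$$\log P_tF(f)\ge\mathbb E_{\mathbb Q}\log P_{t-s}F(\tilde u_s)-\mathbb E_{\mathbb Q}\int_0^s\|\tilde\psi\|_{L^2}^2 .$$
With $(\psi,u)$ in place of $(\tilde\psi,\tilde u)$ this is an equality. Subtracting,
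$$\mathcal E_j\le a(1)\,\mathbb E_{\mathbb Q}\|u_s-\tilde u_s\|_{L^1}. \tag{3.10}$$
By (3.6), the complement of $B'=B(x_0,(j+\frac12)An)$ contributes at most $Ce^{-n}$ to the right-hand side if $A$ is large.

*Step 2: a local comparison.* Let $x\in B'$ and $O=[s-\ell,s]\times B(x,A\ell)\subset O_{j+1}$. On $[s-\ell,s]$ both $u$ and $\tilde u$ have drift $2\psi$. Restart both at time $s-\ell$ with drift $2\psi\mathbf 1_O$, and let $Y$ be the absolute difference of the restarted solutions at $(s,x)$. By (3.6),
$$\mathbb E_{\mathbb Q}|u_s-\tilde u_s|(x)\le\mathbb E_{\mathbb Q}Y+Ce^{-\ell}.$$
By Lemma 2.1, all moments of $Y$ under $\mathbb Q$ are bounded.

Let $\mathbb Q'$ remove the drift $2\psi\mathbf 1_O$. Then $\mathbb E_{\mathbb Q'}Y\le\omega(\ell)$ and $H(\mathbb Q|\mathbb Q')=\mathbb E_{\mathbb Q}\int_O\psi^2$. Apply the entropy inequality to $(Y\wedge\ell)/\ell$, using $e^y\le1+2y$ on $[0,1]$. We obtain
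$$\mathbb E_{\mathbb Q}Y\le\ell\,\mathbb E_{\mathbb Q}\int_O\psi^2+2\omega(\ell)+C\ell^{-30}.$$

*Step 3: iteration.* Integrate over $x\in B'$, a set of area at most $C\ell^{10}$. Insert the result in (3.10) and average over $s$. By Lemma 3.3,
$$\mathcal E_j\le C\frac{\ell^4}{n}\,\mathcal E_{j+1}+C\ell^{-20}=\frac C\ell\,\mathcal E_{j+1}+C\ell^{-20}.$$
Since $\mathcal E_{36}\le Cn^3=C\ell^{15}$, we get $\mathcal E_1\le C\ell^{-20}$.

Finally, let $h$ be supported in $B(x_0,1)$ and integrate (3.7) over $s\in[1,2]$. The Cauchy–Schwarz inequality and Proposition 3.1 give
$$|(\psi_0,h)|\le C(\mathcal E_1^{1/2}+e^{-n})\|h\|_{L^1}.$$
As $x_0$ is arbitrary, $a(37\ell^5)\le C\ell^{-10}$. ∎

### 3.4 Upgrade to the rate $\lambda$

Let $\rho_x=G_1e^{-|\cdot-x|}$. This smooth weight is comparable to $e^{-|\cdot-x|}$ and satisfies $G_t\rho_x\le Ce^{Ct}\rho_x$. Put $\phi_x(u)=(u,\rho_x)$ and $\Phi_t=P_t\phi_0$. By the symmetry $u\mapsto-u$,
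$$\sup|P_t\phi_x|\le C\omega(t)\qquad(t\geq1). \tag{3.11}$$
Let $\mathcal H_x$ be the set of bounded probability densities supported in $\square_x$. For integers $n\ge0$ and $x,z\in\Lambda$ define
$$k_n(x)=\sup\,(D\Phi_t(f),h),\qquad S_n(x,z)=\sup|D^2\Phi_t(f)(h,h')|.$$
The suprema run over $t\in[n,n+1]$, $f\in\mathcal X$, $h\in\mathcal H_x$ and $|h'|\le\mathbf 1_{\square_z}$. We write $|\cdot|_1$ for the sum over all grid arguments. For $\sigma\in[\sigma_0/2,\lambda]$ consider the property
$$|k_n|_1\le Ce^{-\sigma n}\quad\text{for all }n. \tag{$H_\sigma$}$$

**Lemma 3.5.** *Property $(H_{\sigma_0/2})$ holds, and $\lambda\le C$. For every $n$ there is $r\in[n,n+1]$ with $\nu(D\Phi_r,1)\le Ce^{-\lambda n}$.*

**Proposition 3.6.** *If $(H_\sigma)$ holds, then $\omega(t)\le Ce^{-\sigma t}$ and*
$$|S_n|_1\le Ce^{-2\sigma n}+C\sum_{j=2}^nj^6e^{-2\sigma j}|k_{n-j}|_1 .$$

Since $a$ is integrable at infinity, this bound lets us treat the Doob drift as a perturbation.

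**Proposition 3.7.** *If $(H_\sigma)$ holds, then for $t\ge1$ there is $\bar k_t\ge0$ on $\Lambda$ with $|\bar k_t|_1\le Ce^{-\sigma t}$ such that*
$$\mathbb E[J_th(y')\mid u_t]\le\bar k_t(x-y)\qquad\text{for all }f\in\mathcal X,\ h\in\mathcal H_x,\ y'\in\square_y .$$

The doubled rate $2\sigma$ in Proposition 3.6 makes $(H_\sigma)$ self-improving.

**Proposition 3.8.** *Property $(H_\lambda)$ holds.*

### 3.5 Upgrade from $L^2$ to $H^\kappa$

**Proposition 3.9.** *For $\kappa\in[0,2)$, $p<\infty$ and $t\le1$, we have $\big\|\,\|J_th\|_{H^\kappa}\big\|_p\le Ct^{-\kappa/2}\|h\|_{L^2}$.*

## 4 Functional inequalities

*Proof of Corollary 1.3.* For $F\in\mathcal C_+$, Itô's formula applied to (3.2) gives
$$P_t(F\log F)-P_tF\log P_tF=\int_0^tP_{t-s}\frac{\|DP_sF\|_{L^2}^2}{P_sF}\,ds .$$
By (1.4) and the Cauchy–Schwarz inequality, the integrand is at most $Ce^{-2\lambda s}P_t(\|DF\|_{L^2}^2/F)$. Replace $F$ by $F^2+\delta$ and let $\delta\to0$. For the second inequality, insert (1.5) with $q=2$ in
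$$P_tF^2-(P_tF)^2=2\int_0^tP_{t-s}\|DP_sF\|_{L^2}^2\,ds. \qquad∎$$

*Proof of Proposition 1.2(i).* We may assume $\sigma>0$. By (3.3), $\operatorname{Var}_\nu(P_tF)=O(e^{-2\sigma t})$. Hence the spectral measure of $F-\nu(F)$ is supported in $[\sigma,\infty)$. Cylindrical functionals are dense in $L^2(\nu)$, so $\lambda\ge\sigma$. The Poincaré inequality for $M$ gives $\lambda\chi\le1$. ∎

## 5 Proof of intermediate statements

The first lemma uses a martingale decomposition of the kind behind stochastic sewing [Lê20]. It needs no modulus of continuity for the path.

**Lemma 5.1.** *Let $\gamma$ be a deterministic continuous path, $\tau\le1$, $p\ge2$, and let $I\subset[r+\frac\tau2,r+\tau]$ be an interval. Let $\eta$ be an adapted field such that, for $s\in I$ and $\delta\le\tau/4$,*
$$\|\eta_s(\gamma_s)\|_{2p|r}\le A,\qquad\|(\eta_s-\eta_{s-\delta})(\gamma_s)\|_{2p|r}\le A\sqrt{\delta/\tau}.$$
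*Then $\|\int_I(\eta_s\,G_\varepsilon Z_{r,s})(\gamma_s)\,ds\|_{p|r}\le CA\tau$, uniformly in $\gamma$ and $\varepsilon$.*

*Proof.* Put $\delta_j=2^{-j}\tau$. Write $G_\varepsilon Z_{r,s}(\gamma_s)=\sum_{j\ge1}\zeta_j(s)$. Here $\zeta_1$ collects the noise in $[r,s-\delta_2]$, and for $j\ge2$, $\zeta_j$ collects the noise in $[s-\delta_j,s-\delta_{j+1}]$. Each $\zeta_j(s)$ is a centred Gaussian with variance at most $C$. The term $j=1$ is bounded by Hölder's inequality.

For $j\ge2$, replacing $\eta_s$ by $\eta_{s-\delta_j}$ costs $CA\tau2^{-j/2}$. Now split $I$ into consecutive intervals of length $\delta_j$, the last possibly shorter. The integrals of $\eta_{s-\delta_j}(\gamma_s)\zeta_j(s)$ over the even intervals are martingale differences, and so are those over the odd intervals. Burkholder's inequality bounds their sum by $CA\delta_j2^{j/2}=CA\tau2^{-j/2}$. Sum over $j$. ∎

*Proof of Proposition 3.1.* Fix a continuous path $\gamma$ and put $\Gamma_s=-\int_0^{s\wedge t}V^\varepsilon_{s'}(\gamma_{s'})\,ds'$. All bounds below are uniform in $\gamma$ and $\varepsilon$.

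*Step 1.* Suppose $\tau\le1$, $r+\tau\le t$ and $|b|\le B\tau^{-3/2}$ on $[r,r+\tau]$. We claim that
$$\Big\|\Gamma_{r+\tau}-\Gamma_r+3\int_r^{r+\tau}(G_\varepsilon v_{r,s})^2(\gamma_s)\,ds\Big\|_{p|r}\le C\sqrt\tau. \tag{5.1}$$
We expand
$$V^\varepsilon=3(G_\varepsilon v)^2+6\,G_\varepsilon v\,G_\varepsilon Z+3\big((G_\varepsilon Z)^2-c_\varepsilon\big)+m.$$
For the cross term, apply Lemma 5.1 at each scale $\tau_j=2^{-j}\tau$. By Lemma 2.1 we may take $A=C\tau_j^{-1/2}$, so the total is at most $C\sum_j\sqrt{\tau_j}\le C\sqrt\tau$.

The covariance of $G_\varepsilon Z_{r,s}(x)$ and $G_\varepsilon Z_{r,s'}(x')$ is at most $C\log(2\tau/|s-s'|)$, for all $x,x'$. By Wick's formula and hypercontractivity, the centred part of $\int(G_\varepsilon Z)^2$ has norm at most $C\tau$. By (2.1), the deterministic terms contribute at most $C\tau(1+|\log\tau|)$. This proves (5.1).

*Step 2.* Let $r<s\le t$ with $s-r\le1$. Split $[r,s]$ at the points $s-2^{-j}(s-r)$. Step 1 applies to each piece, and the square in (5.1) has a favourable sign. Thus
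$$\|(\Gamma_s-\Gamma_r)_+\|_{4|r}\le C\sqrt{s-r}.$$
For $\theta\le1$, dyadic chaining gives
$$\mathbb E\Big[\sup_{r\le s\le r+\theta}(\Gamma_s-\Gamma_r)\,\Big|\,\mathcal F_r\Big]\le C\sum_{j\ge0}2^{j/4}\sqrt{2^{-j}\theta}\le C\sqrt\theta .$$
By discrete approximation and Fatou's lemma, this also holds when $r$ is a bounded stopping time.

We now restart at stopping times, as in [CLL13, KT22] and in the John–Nirenberg inequality. Let $t_n$ be the first time after $r$ at which $\Gamma-\Gamma_r=n$. Choose $\theta$ with $C\sqrt\theta\le e^{-p-1}$. By induction, $\mathbb P(t_n\le r+\theta\mid\mathcal F_r)\le e^{-(p+1)n}$. Hence $\|e^{\Gamma_s-\Gamma_r}\|_{p|r}\le C$ for $s\le r+\theta$. Iterating, we get for all $s\ge r$
$$\|e^{\Gamma_s-\Gamma_r}\|_{p|r}\le Ce^{C(s-r)}. \tag{5.2}$$

*Step 3.* By the Feynman–Kac formula, $J^\varepsilon_{r,s}h(y)=\mathrm E^y[h(\gamma_r)e^{\Gamma_s-\Gamma_r}]$. Here $\gamma$ is an independent Brownian motion with generator $\Delta$, run backwards from $\gamma_s=y$. The claim follows from Minkowski's inequality, (5.2) and Fatou's lemma. ∎

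*Proof of Proposition 3.2.* The argument is an improvement of the supremum in the manner of De Giorgi. We claim that there is $\delta>0$, depending only on the bound for $|m|$, such that
$$\tau\le\delta\wedge t\ \text{ and }\ |\psi|\le\tau^{-3/2}\text{ on }[0,\tau]\quad\Longrightarrow\quad\|\psi_0\|_{L^\infty}\le(1-\delta)\tau^{-3/2}. \tag{5.3}$$

Suppose the conclusion fails, and put $\bar\psi=\tau^{3/2}\psi$. After a reflection $u\mapsto-u$ if necessary, there is a bounded probability density $h$ with $(\bar\psi_0,h)\ge1-\delta$. Let $\gamma$ be an independent Brownian motion with initial density $h$, and let $\mathbf E$ denote expectation over $\gamma$ and $\mathbb Q$.

Put $\Xi^\varepsilon_s=3\int_0^s(G_\varepsilon v_{0,s'})^2(\gamma_{s'})\,ds'$. By (5.1) and (5.2), $\mathbf E|e^{\Gamma_s}-e^{-\Xi^\varepsilon_s}|\le C\sqrt\tau$ for $s\le\tau$. So (3.7) and the Feynman–Kac formula give
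$$\liminf_{\varepsilon\to0}\mathbf E\big[\bar\psi_s(\gamma_s)e^{-\Xi^\varepsilon_s}\big]\ge1-C\sqrt\delta\qquad(0<s\le\tau).$$
The integrand is at most $\bar\psi_s(\gamma_s)_+$, and also at most $e^{-\Xi^\varepsilon_s}$. With $\Xi=3\int_{\tau/2}^\tau v_{0,s}^2(\gamma_s)\,ds$, we deduce
$$\mathbf E[1-\bar\psi_s(\gamma_s)]\le C\sqrt\delta,\qquad\mathbf E[1-e^{-\Xi}]\le C\sqrt\delta .$$
We have $\Xi\le(1+\Xi)(1-e^{-\Xi})$, and $\mathbf E\,\Xi^2\le C$ by Lemma 2.1. Hence $\mathbf E\,\Xi\le C\delta^{1/4}$.

Rescale around $x_0=\gamma_0$, and write $g$ for the rescaled field $\bar\psi$. Fix a smooth probability density $\varphi$ supported in $(\frac12,1)\times B(0,1)$. The density of the rescaled Brownian motion is bounded below on this set, so
$$\mathbf E\int(w^2+1-g)\varphi\le C\delta^{1/4}.$$
Testing (2.3) with $\varphi$ gives
$$2\int g\varphi=\int w(-\partial_s-\Delta)\varphi+\int w^3\varphi-\sqrt\tau\int(Y_2w^2+Y_1w+Y_0)\varphi .$$
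The left-hand side has expectation at least $2-C\delta^{1/4}$. By Lemma 2.1 and the Cauchy–Schwarz inequality, the right-hand side has expectation at most $C\delta^{1/8}$. This is impossible for small $\delta$, which proves (5.3).

Now fix $F\in\mathcal C_+$ and a large $T$, and put
$$a_F(s)=\sup_{s\le t\le T}\sup_f\|D\log P_tF(f)\|_{L^\infty}<\infty .$$
Let $\tau_j=\delta(1-\delta)^{2j/3}$. By (5.3), $a_F(s)\le\tau_j^{-3/2}$ implies $a_F(s+\tau_j)\le\tau_{j-1}^{-3/2}$. Starting at $s=0$ with a sufficiently large index, we obtain $a_F(\sum_{i>j}\tau_i)\le\tau_j^{-3/2}$ for all $j\ge0$. Since $\sum_{i>j}\tau_i=C\tau_j$, the proposition follows. ∎

*Proof of Lemma 3.3.* We combine the entropy method of [HS87, BDW25] with order preservation, which was used for synchronization in [GT20].

Take $\mathbb Q$ associated with $f$, $F$ and $t=2$. On $[0,1]$ both $u^f$ and $u^g$ have a drift bounded by $2a(1)$, so Lemma 2.1 gives $\mathbb E_{\mathbb Q}\|u_1^f-u_1^g\|_{L^1}\le CL^2$. By Jensen's inequality,
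$$\frac{P_2F(g)}{P_2F(f)}=\mathbb E_{\mathbb Q}\frac{P_1F(u^g_1)}{P_1F(u_1^f)}\ge\mathbb E_{\mathbb Q}\,e^{-a(1)\|u_1^f-u_1^g\|_{L^1}}\ge e^{-CL^2}.$$
Integrating over $g\sim\nu$ gives $P_2(f,\cdot)\le e^{CL^2}\nu$. By (B) and (C), $H(P_t(f,\cdot)|\nu)\le CL^2e^{-2\sigma_0t}$ for $t\ge2$. Herbst's bound $\nu(e^{\theta M})\le e^{\theta^2L^2/2\sigma_0}$ and the entropy inequality then yield $|P_tM(f)|\le CL^2e^{-\sigma_0t}$.

If $|f|,|g|\le R$, order preservation and translation invariance give
$$\mathbb E|u^f_t-u^g_t|(y)\le\mathbb E(u^R_t-u^{-R}_t)(y)=2L^{-2}P_tM(R)\le Ce^{-\sigma_0t}.$$
By density and Fatou's lemma, this bound holds for all $f,g$. Interpolate between $u_t^f$ and $u_t^g$ and apply (3.5) for one more unit of time. This bounds $\omega(t+1)$. For $1\le t\le3$ use Lemma 2.1. ∎

*Proof of Lemma 3.5.* Proposition 3.1 gives $k_n(x)\le Ce^{Cn-|x|}$. For $n\ge2$, (3.8), (3.11) and Lemma 3.3 give $k_n(x)\le Ce^{-\sigma_0n}$. Summing the minimum of these bounds yields $|k_n|_1\le C(1+n)^2e^{-\sigma_0n}$, hence $(H_{\sigma_0/2})$.

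By (3.3), there is $r\in[n,n+1]$ with $\nu\|DP_rM\|_{L^2}^2\le\chi L^2e^{-2\lambda n}$. By translation invariance,
$$\nu(D\Phi_r,1)=\|\rho_0\|_{L^1}L^{-2}\,\nu(DP_rM,1)\le Ce^{-\lambda n}.$$

In stationarity, $\mathbb EV^\varepsilon_s(x)$ does not depend on $(s,x)$. It is at most $C$, by Lemma 2.1 and the difference of (5.1) for $\tau=1$ and $\tau=\frac12$. The Feynman–Kac formula and Jensen's inequality therefore give $\nu(DP_rM,1)\ge L^2e^{-Cr}$. Letting $n\to\infty$ shows $\lambda\le C$. ∎

*Proof of Proposition 3.6.* Interpolate between $u^f_1$ and $u^g_1$, and use (3.5) on the last unit of time. This gives
$$\omega(t+2)\le C\sup_{f,g}\sum_xk_{\lfloor t\rfloor}(x)\,\mathbb E\|u_1^f-u_1^g\|_{L^1(\square_x)}\le Ce^{-\sigma t}.$$
For the second claim, let $h\in\mathcal H_x$ and $|h'|\le\mathbf 1_{\square_z}$. By linearity we may assume $h'\ge0$.

*Step 1: the second variation.* Let $J^{(2)}_s$ be the second derivative of $u_s$ with respect to $f$ in the directions $h,h'$. Differentiating the Feynman–Kac formula, we find that $J_s^{(2)}(y')$ is the limit of
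$$-6\,\mathrm E^{y'}\Big[h(\gamma_0)e^{\Gamma_s}\int_0^s(G_\varepsilon u_r\;G_\varepsilon J_rh')(\gamma_r)\,dr\Big].$$
Split $[0,s]$ into dyadic intervals up to time $1$, and into intervals of length $\frac12$ afterwards. On each, write $u=Z+v$ with the restart time of Lemma 5.1. By (3.5) and Lemmas 2.1 and 5.1, an interval at scale $\tau$ contributes at most $Ce^{Cs}\sqrt\tau\sup_re^{-|\gamma_r-z|}$ to any moment of the inner integral. With (5.2) we get
$$\|J_s^{(2)}(y')\|_p\le Ce^{Cs}\,\mathrm E^{y'}\Big[h(\gamma_0)\sup_{r\le s}e^{-|\gamma_r-z|}\Big].$$
These bounds justify taking second derivatives in bounded directions under the expectation.

Integrate over $y'\in\square_y$ and reverse the Brownian motion. Since $\mathrm E\exp(2\sup_{r\le s}|\gamma_r-\gamma_0|)\le Ce^{Cs}$, we obtain
$$\big\|\,\|J^{(2)}_s\|_{L^1(\square_y)}\big\|_2\le Ce^{Cs-|x-z|-|x-y|}. \tag{5.4}$$

*Step 2: a Bismut formula.* Put $T_s(y,y')=\mathbb E[(\rho_y,J_sh)(\rho_{y'},J_sh')]$. Proposition 3.1 gives
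$$0\le T_s(y,y')\le Ce^{Cs-|x-y|-|z-y'|}. \tag{5.5}$$
Let $\Psi$ be polynomial, $\Psi_r=P_r\Psi$ and $2\le s\le t$. As in [EL94], (3.1) and (3.2) imply
$$(D\Psi_t(f),h')=\mathbb E[\Psi_{t-s}(u_s)N],\qquad N=\frac1{\sqrt2}\int_{s-1}^s(J_rh',dW_r).$$
Differentiating in the direction $h$ and using (3.2) again,
$$D^2\Psi_t(f)(h,h')=\mathbb E\big[(D\Psi_{t-s}(u_s),J_sh)N\big]+\int_{s-1}^s\mathbb E\big(D\Psi_{t-r}(u_r),J_r^{(2)}\big)\,dr .$$
By Proposition 3.1,
$$\|N\|_{2|s-2}\le C\|J_{s-2}h'\|_{L^1},\qquad\|(\mathbf 1_{\square_y},J_sh)\|_{2|s-2}\le C(\rho_y,J_{s-2}h).$$
Suppose that $|D\Psi_r(g)|\le k(y)$ on $\square_y$ for all $g$ and all $r\in[t-s,t-s+1]$. Then
$$|D^2\Psi_t(f)(h,h')|\le C\sum_yk(y)\Big(\sum_{y'}T_{s-2}(y,y')+e^{Cs-|x-z|-|x-y|}\Big). \tag{5.6}$$
Taking $s=2$ and using (5.5) and (3.8), we obtain for $t\ge3$
$$|D^2\Psi_t(f)(h,h')|\le C\sup|\Psi_{t-3}|. \tag{5.7}$$

*Step 3: distant perturbations.* We claim that for a large constant $A$, for $s\ge4$ and for $R:=|x-z|\ge As$,
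$$T_s(y,y')\le Ce^{-2\sigma s}\quad\text{for all }y,y'. \tag{5.8}$$
If $|x-y|\ge R/3$ or $|z-y'|\ge R/3$, this follows from (5.5). Otherwise $|y-y'|\ge R/3$, and we take $\Psi=\phi_y\phi_{y'}$.

By (3.2) and Proposition 3.1, the covariance of $\phi_y(u_{s-3})$ and $\phi_{y'}(u_{s-3})$ is at most $Ce^{Cs}(\rho_y,\rho_{y'})\le Ce^{Cs-R/6}$ in absolute value. With (3.11) this gives
$$\sup|\Psi_{s-3}|\le C\omega(s-3)^2+Ce^{Cs-R/6}\le Ce^{-2\sigma s}.$$
On the other hand, direct differentiation gives
$$D^2\Psi_s(f)(h,h')=T_s(y,y')+T_s(y',y)+\mathbb E\big[\phi_y(u_s)(\rho_{y'},J_s^{(2)})+\phi_{y'}(u_s)(\rho_y,J_s^{(2)})\big].$$
The last expectation is $O(e^{Cs-R})$ by (5.4) and Lemma 2.1, and $T_s(y',y)\ge0$. So (5.7) implies (5.8).

*Step 4: summation.* Let $t\in[n,n+1]$. Group the pairs $(x,z)$ by $j=\lfloor|x-z|/A\rfloor$. For given $x$ and $j$ there are at most $C(1+j)^2$ points $z$.

If $6\le j\le n$, apply (5.6) to $\Psi=\phi_0$ with $s=t-n+j$ and $k=k_{n-j}$. By (5.5) and (5.8), $S_n(x,z)\le(\pi_j*k_{n-j})(x)$, where
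$$\pi_j(y)=C\sum_{y'}\min\big(e^{-2\sigma j},e^{Cj-|y|-|y'|}\big),\qquad|\pi_j|_1\le Cj^4e^{-2\sigma j}.$$
These pairs contribute at most $Cj^6e^{-2\sigma j}|k_{n-j}|_1$.

If $j\le5$ and $n\ge2$, use (5.6) with $s=t-n+2$, together with (5.5). The contribution is at most $C|k_{n-2}|_1$.

If $j>n$ or $n\le1$, use $D^2\Phi_t(f)(h,h')=\mathbb E(\rho_0,J_t^{(2)})$ and (5.4). For large $A$ the total contribution is at most $Ce^{-2\sigma n}$. ∎

*Proof of Proposition 3.7.* Proposition 3.6 and $(H_\sigma)$ give $|S_n|_1\le Ce^{-\sigma n}$. Fix $t\ge1$. For $T\le t-1$ put
$$\mathsf K_T(x)=\sup\{\mathbb E_{\mathbb Q}(\rho_0,J_Th):\ f\in\mathcal X,\ F\in\mathcal C_+,\ h\in\mathcal H_x\},$$
where $\mathbb Q$ has final time $t$. This function is lower semicontinuous in $T$, and it is at most $Ce^{CT-|x|}$.

Apply (3.2) to $\phi_0$ and the solution $u^g$, and substitute $dW=dW^{\mathbb Q}+\sqrt2\psi\,dr$. This gives
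$$\mathbb E_{\mathbb Q}\phi_0(u_T^g)=\Phi_T(g)+2\int_0^T\mathbb E_{\mathbb Q}\big(D\Phi_{T-r}(u^g_r),\psi_r\big)\,dr.$$
Differentiate at $g=f$, keeping $\mathbb Q$ and $\psi$ fixed:
$$\mathbb E_{\mathbb Q}(\rho_0,J_Th)=(D\Phi_T(f),h)+2\int_0^T\mathbb E_{\mathbb Q}\,D^2\Phi_{T-r}(u_r)(J_rh,\psi_r)\,dr.$$
By translation invariance,
$$\mathsf K_T(x)\le k_{\lfloor T\rfloor}(x)+C\int_0^Ta(t-r)\sum_{y,z}S_{\lfloor T-r\rfloor}(y,z)\,\mathsf K_r(x-y)\,dr .$$
Summing over $x$,
$$e^{\sigma T}|\mathsf K_T|_1\le C+C\int_0^Ta(t-r)\,e^{\sigma r}|\mathsf K_r|_1\,dr.$$
Proposition 3.4 gives $\int_1^\infty a\le C$. By Gronwall's lemma, $|\mathsf K_{t-1}|_1\le Ce^{-\sigma t}$.

Finally, Proposition 3.1 under $\mathbb Q$ on $[t-1,t]$ gives
$$\mathbb E_{\mathbb Q}J_th(y')\le C\,\mathbb E_{\mathbb Q}(\rho_y,J_{t-1}h)\le C\,\mathsf K_{t-1}(x-y).$$
Since $F$ is arbitrary, we may take $\bar k_t=C\mathsf K_{t-1}$. ∎

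*Proof of Proposition 3.8.* Assume $(H_\sigma)$ and put $\sigma'=\frac32\sigma\wedge\lambda$. We show $(H_{\sigma'})$. By Lemma 3.5, a bounded number of such steps leads from $\sigma_0/2$ to $\lambda$.

Given $n$, take $r$ from Lemma 3.5 and put $g_y=(D\Phi_r,\mathbf 1_{\square_y})\ge0$. Then $\sum_y\nu(g_y)\le Ce^{-\lambda n}$ and
$$|g_y(u)-g_y(u')|\le\sum_zS_n(y,z)\|u-u'\|_{L^\infty(\square_z)}.$$
Let $s\ge2$ be an integer and $s'=n+s-r\in[s-1,s]$. Coupling with a stationary solution gives
$$P_{s'}g_y(f)\le\nu(g_y)+\omega(s')\sum_zS_n(y,z).$$
By (3.1) and Proposition 3.7, for $h\in\mathcal H_x$,
$$(D\Phi_{n+s}(f),h)\le\sum_y\bar k_{s'}(x-y)\,P_{s'}g_y(f).$$
By Proposition 3.1, passing from time $n+s$ to the supremum over $[n+s,n+s+1]$ costs a constant factor in $|\cdot|_1$. Hence
$$|k_{n+s}|_1\le Ce^{-\sigma s}\big(e^{-\lambda n}+e^{-\sigma s}|S_n|_1\big),$$
with $C$ independent of $n$ and $s$.

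Put $N_n=1+\max_{i\le n}e^{\sigma'i}|k_i|_1$. Proposition 3.6 gives $e^{\sigma'n}|S_n|_1\le CN_n$, so
$$e^{\sigma'(n+s)}|k_{n+s}|_1\le Ce^{\sigma s/2}+Ce^{-\sigma s/2}N_n.$$
Fix $s$ with $Ce^{-\sigma s/2}\le\frac12$. It follows that $\sup_nN_n\le C$. ∎

*Proof of Proposition 3.9.* We may assume $p\ge2$. For $\kappa=0$ use Proposition 3.1. Otherwise take $\beta\in(\kappa\vee1,2)$ and put $\eta=J_th$. By Plancherel's identity,
$$\|\eta\|^2_{H^\kappa}\le Ct^{-\kappa}\|\eta\|_{L^2}^2+C\int_{y\in\mathbb R^2,\,|y|\le\sqrt t}\frac{\|\eta(\cdot+y)-2\eta+\eta(\cdot-y)\|_{L^2}^2}{|y|^{2+2\kappa}}\,dy .$$
The right-hand side is at most $Ct^{-\kappa}\int_{\mathbb T^2}\|\widehat{Jh}\|^2_{C^\beta(U_1)}\,dx_0$. By Minkowski's inequality and (3.5),
$$\big\|\,\|\eta\|_{H^\kappa}\big\|_p\le Ct^{-\kappa/2}\|G_{2t}|h|\|_{L^2}\le Ct^{-\kappa/2}\|h\|_{L^2}. \qquad∎$$

## A Estimates on the remainder

*Proof of Lemma 2.1.* Fix $0<\alpha<(2-\beta)\wedge\frac1{20}$.

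*Step 1: an $L^{40}$-bound.* Let $(\vartheta_j)_{j\in\mathbb Z^2}$ be a partition of unity by translates of a smooth bump function, and put
$$R_j=1+\max_k\sup_{s\in[1/16,1]}\|\vartheta_jY_k\|_{C^{-\alpha}}.$$
Mollify $\vartheta_jY_k$ at scale $\delta_j=\delta R_j^{-2}$. The mollified part is bounded by $CR_j\delta_j^{-\alpha}$. The remainder is the divergence of a field bounded by $CR_j\delta_j^{1-\alpha}$. Summing over $j$, we get $Y_k=Y_k'+\operatorname{div}Y_k''$ with
$$|Y''_k|\le C\sqrt\delta,\qquad|Y_k'(x)|\le C_\delta\sum_{|j-x|\le3}R_j^2.$$

Test (2.3) with $w^{39}\varpi$, where $\varpi(x)=e^{-\sqrt{1+|x|^2}}$. After integration by parts, the terms containing $Y_k''$ are at most
$$C\sqrt\delta\int\big(w^{38}|\nabla w|^2+w^{42}+1\big)\varpi .$$
For small $\delta$ they are absorbed, up to a constant, by the terms coming from $\Delta w$ and $-w^3$. Young's inequality handles the other terms. By Jensen's inequality, $y=\int w^{40}\varpi$ satisfies
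$$y'+cy^{21/20}\le C_B\sum_je^{-|j|}R_j^{84}=:\mathcal R_0\quad\text{on }[\tfrac1{16},1].$$
By ODE comparison, $y\le C(1+\mathcal R_0)$ on $[\frac1{12},1]$, whatever its initial value.

*Step 2: regularity.* Let $U\subset U'$ be fixed parabolic cylinders with the same final time, with $U$ at positive distance from the parabolic boundary of $U'$. Suppose that $g\in C^\beta(U')$ solves $(\partial_s-\Delta)g=\sum_{k=0}^3X_kg^k$, where $\|X_k\|_{L^\infty C^{-\alpha}}\le R$ on $U'$. We claim that
$$\|g\|_{C^\beta(U)}\le C\big(1+R+\|g\|_{L^{40}(U')}\big)^C. \tag{A.1}$$

Let $U^\theta$, $\theta\in[0,1]$, interpolate between $U$ and $U'$. The interior Schauder estimate and the product estimate give, for $\theta<\theta'$,
$$\|g\|_{C^\beta(U^\theta)}\le C(\theta'-\theta)^{-C}(1+R)\big(1+\|g\|_{C^{2\alpha}(U^{\theta'})}\big)^3 .$$
Since $(2\alpha+\frac1{10})/(\beta+\frac1{10})<\frac14$, we have $\|g\|_{C^{2\alpha}}\le C\|g\|_{C^\beta}^{1/4}\|g\|_{L^{40}}^{3/4}$. By Young's inequality,
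$$\|g\|_{C^\beta(U^\theta)}\le\tfrac12\|g\|_{C^\beta(U^{\theta'})}+C(\theta'-\theta)^{-C}\big(1+R+\|g\|_{L^{40}(U')}\big)^C .$$
The usual iteration over nested cylinders proves (A.1).

Apply (A.1) first to $w$, using Step 1. Then apply it to $\hat\eta/\|\hat\eta\|_{L^{40}(U_0)}$, which solves a linear equation with potential $\tau\hat V=3w^2-\sqrt\tau(2Y_2w+Y_1)$. Both bounds are polynomial in $\mathcal R_0$. This variable has bounded moments and depends only on the noise after time $r$. ∎

## B Failure for $\kappa\ge2$

*Proof of Proposition 1.2(ii).* In this proof, constants may depend on $L$ and $t$. It suffices to treat $\kappa=2$ and $q\ge2$. Suppose that (1.5) holds. By truncation it then holds for polynomial $F$. By (3.3), and (1.4) applied to $P_tF$, we have $\operatorname{Var}_\nu(P_tF)\le C\nu\|DP_tF\|_{L^2}^2$. With $\Psi=P_tM$, reversibility gives
$$|\nu(F\Psi)|=|\nu(M\,P_tF)|\le C\big(\nu\|DF\|^q_{H^{-2}}\big)^{1/q}. \tag{B.1}$$

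Let $\mu$ be the Gaussian measure with covariance $\mathcal G=(1-\Delta)^{-1}$, and take Wick products with respect to $\mu$. For some $m'$, the density of $\nu$ is proportional to $\exp(-\int(\frac14{:}u^4{:}+\frac{m'}2{:}u^2{:}))$. It lies in $L^p(\mu)$ for every $p<\infty$ [Si74].

For dyadic $N$, let $\Pi_N$ project onto the frequencies $N\le|k|<2N$. Put
$$u_N=\Pi_Nu,\qquad\mathcal G_N=\Pi_N\mathcal G,\qquad F_N=N^2\int{:}u_N^3{:}\,.$$
The gradients $DF_N=3N^2\Pi_N{:}u_N^2{:}$ have disjoint Fourier supports and are bounded in $L^p(\mu;H^{-2})$ for every $p<\infty$. So for $F=\frac1n\sum_{j=1}^nF_{2^j}$, the right-hand side of (B.1) is $O(n^{-1/2})$. We reach a contradiction by showing that $\limsup_N\nu(F_N\Psi)<0$.

Put $X_N=\mathcal GDF_N$. Since $F_N$ belongs to the third chaos, Gaussian integration by parts gives
$$3\nu(F_N\Psi)=\nu(X_N,D\Psi)-\nu\big[\Psi\,(X_N,{:}u^3{:}+m'u)\big].$$
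The fields $X_N=\Pi_NX_N$ are bounded in $L^p(\mu;L^2)$, and $\|D\Psi\|_{L^2}\le C$. Hence the first term tends to $0$.

By Wick's formula, $(X_N,{:}u^l{:})$ for $l\in\{1,3\}$ is a fixed linear combination of
$$N^2\iint\mathcal G_N(x-y)^{1+i}\,{:}u_N(x)^{2-i}u(y)^{l-i}{:}\,dx\,dy,\qquad0\le i\le2\wedge l .$$
In what follows, powers of kernels are pointwise and $\mathscr F$ denotes Fourier coefficients. For $i\in\{0,1\}$, the second moment of this term is at most
$$CN^4\sum_k\mathscr F(\mathcal G_N^{1+i})(k)^2\,\mathscr F(\mathcal G_N^{2-i})(k)\,\mathscr F(\mathcal G^{l-i})(k)\le C\sup_{|k|\ge N}\mathscr F(\mathcal G^{l-i})(k).$$
Here we used that only $|k|\ge N$ contributes, that $\mathscr F(\mathcal G_N^{1+i})\le CN^{-2}$, and that $\sum_k\mathscr F(\mathcal G_N^{2-i})\le C$. The bound tends to $0$ by the Riemann–Lebesgue lemma.

The remaining term, with $l=3$ and $i=2$, contributes $c_NM$, where $c_N=18N^2\int\mathcal G_N^3$. The annulus contains of order $N^4$ triples of frequencies with sum zero, each with weight of order $N^{-6}$. So $\liminf c_N>0$, and
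$$3\nu(F_N\Psi)=-c_N\,\nu(MP_tM)+o(1).$$
By the spectral theorem $\nu(MP_tM)>0$, which contradicts (B.1). ∎
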